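\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\epsilon}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{A short construction of the conserved energies for the cubic NLS in 1-d}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koch and Tataru showed that for every $s>-\frac12$ the cubic NLS and the mKdV equation on the line have a conserved energy comparable to the square of the $H^s$ norm. We give a short proof which treats all $s$ at once. For band-limited potentials, each multilinear term in the logarithm of the transmission coefficient is holomorphic at infinity, so the integral defining the energy can be closed along a finite circle. A single estimate at critical regularity then suffices.
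\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the cubic nonlinear Schr\"odinger equation (NLS) and the complex modified Korteweg--de Vries equation (mKdV) on the line,
\begin{equation}\label{eqs}
iu_t+u_{xx}=2\eps|u|^2u,\qquad u_t+u_{xxx}=6\eps|u|^2u_x .
\end{equation}
Here $\eps=1$ is the defocusing case and $\eps=-1$ the focusing case. Their data share the scaling $u(x)\to\lambda u(\lambda x)$, whose critical Sobolev index is $-\frac12$. They also share a sequence of conserved Hamiltonians, which begins with
\[
H_0=\int|u|^2dx,\qquad H_1=\frac1i\int u\bar u_x\,dx,\qquad H_2=\int|u_x|^2+\eps|u|^4\,dx .
\]

Koch and Tataru \cite{KT} placed the even Hamiltonians in a family with a real parameter $s$. They measure smallness in the critical space $l^2DU^2=L^2+DU^2$, recalled in Appendix~\ref{a:XY}. Our aim is a new proof of their main theorem \cite[Theorem~1.1]{KT}, which we state first. Its extension to large data needs some scattering theory and appears as Theorem~\ref{t:large}.

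\begin{theorem}\label{t:main}
There is $\delta>0$ such that for both signs $\eps$ and every $s>-\frac12$ there is a functional
\[
E_s: B^s=\{u\in H^s:\ \|u\|_{l^2DU^2}\le\delta\}\to\R
\]
with the following properties.
\begin{enumerate}
\item $E_s$ is conserved by the NLS and mKdV flows.
\item $\big|E_s(u)-\|u\|_{H^s}^2\big|\lesssim_s\|u\|_{l^2DU^2}^2\|u\|_{H^s}^2$.
\item For $\sigma>-\frac12$, the map $B^\sigma\times(-\frac12,\sigma]\ni(u,s)\mapsto E_s(u)$ is continuous, analytic in $u$, and jointly analytic for $s<\sigma$.
\item $E_n=\sum_{l=0}^n\binom nl H_{2l}$ for every integer $n\ge0$.
\end{enumerate}
\end{theorem}

Analytic means real analytic. Part (1) says that $E_s(u(t))$ has the same value at all times at which it is defined. It applies to Schwartz solutions and to their limits in $H^s$. This includes all $H^s$ data, since by \cite[Theorem~1.1]{HKV} both flows extend continuously from Schwartz space to $H^s$ for $s>-\frac12$. We make no other use of that result. The mKdV equation in \eqref{eqs} is the one given by the Lax pair in \cite{KT}; for real $u$ its nonlinearity is $2\eps(u^3)_x$.

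The energies are described in \cite{KT} as nonnegative. We prove this in the defocusing case, and in the focusing case for $s\le0$. By (2) it also holds when $\|u\|_{l^2DU^2}$ is below a threshold depending on $s$. In the focusing case it cannot hold for all $s$ with one $\delta$, because that would contradict (4); see Section~\ref{s:soliton}.

The proof in \cite{KT} expands the transmission coefficient in iterated integrals and uses a Hopf algebra to describe its logarithm. It then expands each term at infinity and bounds the remainders, with separate arguments for several ranges of the degree and for $s$ near integers and half-integers. Killip, Vi\c san and Zhang \cite{KVZ} independently obtained a priori bounds much more simply, from a perturbation determinant. Their argument is confined to low regularity and does not give the critical bound (2). Later constructions at high regularity, by Koch and Liao \cite{KL} for Gross--Pitaevskii and by Bahouri, Leslie and Perelman \cite{BLP} for the derivative NLS, again estimate remainders in an expansion at infinity.

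Here there are no remainders to estimate and no cases. We decompose in frequency first, and then close the contour of integration at a radius adapted to each piece. This step, Proposition~\ref{p:main}, appears to be new. The other ideas are borrowed. The energies themselves, the use of quadratic variation at critical regularity, the separation of the two highest frequencies and the potential-theoretic view of the trace formulas all come from \cite{KT}. The Riccati equation is classical \cite{ZS,FT}; for recent uses at low regularity see \cite{HKV,Kl}. Our function spaces are modelled on the duality between $U^2$ and $V^2$ in \cite{HHK}. Analytic continuation in the exponent, as a route to trace identities, goes back to Buslaev and Faddeev \cite{BF}. No result of \cite{KT} is used in the proofs, and the results of \cite{KT} on KdV are not considered.

Section~\ref{s:outline} sets up the construction. Theorem~\ref{t:main} is proved in Sections~\ref{s:riccati}, \ref{s:contour} and \ref{s:small}, using one elementary lemma whose proof is in Appendix~\ref{a:XY}. The rest of Section~\ref{s:proof} concerns large data and trace formulas.

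\section{An outline of the construction}\label{s:outline}

\subsection{The transmission coefficient}
Let $u$ be a Schwartz function and $v=\eps\bar u$. Write the spectral parameter of the Zakharov--Shabat system as $z=i\tau/2$, with $\real\tau>0$. The left Jost solution, multiplied by $e^{izx}$, is the unique solution of
\begin{equation}\label{jost}
m_1'=um_2,\qquad m_2'=-\tau m_2+vm_1,\qquad m(-\infty)=(1,0).
\end{equation}
The limit $a(\tau)=a(\tau;u)=m_1(+\infty)$ is the reciprocal of the transmission coefficient $T(i\tau/2)$. Where it is defined, $r=m_2/m_1$ solves the Riccati equation
\begin{equation}\label{riccati}
r'+\tau r=v-ur^2 .
\end{equation}

We use two classical facts \cite{ZS,AKNS,FT}. First, $a(\tau)$ is independent of time along Schwartz solutions of \eqref{eqs}. Second, the Hamiltonians are generated by the formal solution $\sum_k\rho_k\tau^{-k-1}$ of \eqref{riccati}:
\begin{equation}\label{Hk}
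H_k=\eps\, i^k\int u\rho_k\,dx,\qquad \rho_0=v,\qquad \rho_{k+1}=-\rho_k'-u\sum_{l+l'=k-1}\rho_l\rho_{l'} .
\end{equation}
After integration by parts, $H_{2n}$ is a continuous polynomial on $H^n$.

\subsection{The energies}
Put
\[
G(\tau)=\eps\log|a(\tau)|,\qquad c_s=-\frac{2\sin\pi s}{\pi}.
\]
For $-\frac12<s<0$ the energy of \cite{KT} is
\begin{equation}\label{Eneg}
E_s(u)=c_s\int_1^\infty(\tau^2-1)^s\,G(\tau)\,d\tau .
\end{equation}
We shall show that for $u\in H^\sigma$ this function of $s$ continues holomorphically to $-\frac12<\real s<\sigma$, and continuously to $s=\sigma$. The continuation will be our $E_s$. Its conservation then follows from the identity theorem.

For $\xi\in\R$ and $\eta>0$ let
\begin{equation}\label{Xi}
\Xi_s(\xi+i\eta)=\frac12\int_{-\eta}^{\eta}\big(1+(\xi+iy)^2\big)^s\,dy ,
\end{equation}
with the principal branch, extended by continuity to $\xi=0$. For real $s$ we have $\Xi_s(\zeta)=\im\int_0^\zeta(1+w^2)^sdw$. The large data result corresponds to \cite[Theorem~2.4]{KT}.

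\begin{theorem}\label{t:large}
For every $s>-\frac12$, the function $a$ extends continuously to all $u\in H^s$, and $E_s$ extends to a functional $H^s\to\R$ with the following properties.
\begin{enumerate}
\item $E_s$ is conserved by the NLS and mKdV flows.
\item The function $\zeta\mapsto G(-i\zeta)$ on the upper half-plane has a nonnegative measure $\mu$ as its trace on $\R$. Let $\zeta_k$ be the zeros of $a(-i\zeta)$, repeated according to multiplicity; there are none if $\eps=1$. Then, with $N=\lfloor s\rfloor$,
\begin{align}
E_s(u)&=\frac1\pi\int(1+\xi^2)^s\,d\mu+2\sum_k\Xi_s(\zeta_k)\label{trace}\\
&=c_s\int_1^\infty(\tau^2-1)^s\Big[G(\tau)-\sum_{l=0}^N(-1)^lH_{2l}\tau^{-2l-1}\Big]d\tau+\sum_{l=0}^N\binom slH_{2l}.\label{KTdef}
\end{align}
The last integral is omitted if $s=N$. All sums and integrals converge absolutely.
\item The map $H^\sigma\times(-\frac12,\sigma]\ni(u,s)\mapsto E_s(u)$ is continuous, and analytic in $s<\sigma$. It is analytic in $u$, jointly with $s<\sigma$, near every $u$ for which $a$ has no zero on $[1,\infty)$. This is always so if $\eps=1$.
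\end{enumerate}
\end{theorem}

Formula \eqref{KTdef} is the definition used in \cite{KT}, so our energies are the same as theirs. The statement there differs from ours in two places. It asserts analyticity whenever $a(1)\ne0$, which is false in the focusing case; see Section~\ref{s:soliton}. It also repeats Theorem~\ref{t:main}(2) with radius $1$ in place of $\delta$. As the norm depends there on an unspecified partition of unity, and the argument given is the one for small data, we read this radius as $\delta$ and prove the bound only in that form.

\subsection{The steps of the proof}
There are three.

\smallskip
I. We iterate \eqref{riccati}. This gives $\log a=\sum_jA_j$ directly, where $A_j$ has degree $2j$ and is bounded by $C^j$ in a critical norm.

\smallskip
II. If the arguments of $A_j$ have frequencies $\lesssim\lambda$, then $A_j$ is holomorphic for $|\tau|\gg j\lambda$. We replace the tail of \eqref{Eneg} by an integral over a circle of about this radius. The result makes sense for all $s>-\frac12$ and has size $\lambda^{2s+1}$.

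\smallskip
III. The two highest frequencies in $A_j$ are comparable. Passing from the critical norm to $L^2$ gains $\lambda^{-1/2}$ for each of them. What is left is $\lambda^{2s}$, the weight of the $H^s$ energy.

\section{The Riccati series}\label{s:riccati}

For a function $\phi$ on $\R$ let
\[
[\phi]=\sup_{x_0<\dots<x_n}\Big(\sum_k|\phi(x_{k+1})-\phi(x_k)|^2\Big)^{1/2},\qquad \|\phi\|_Y=\|\phi\|_{L^2}+[\phi],
\]
and for a distribution $f$ let
\[
\|f\|_X=\sup\Big\{\Big|\int f\phi\,dx\Big|:\ \phi\in C_c^\infty,\ \|\phi\|_Y\le1\Big\}.
\]
Both norms are invariant under translation, reflection and conjugation.

The \emph{spectrum} of $f$ is the support of its unitary Fourier transform. An $L^2$ function with compact spectrum is \emph{band-limited}. The letters $\lambda,\nu$ range over $1,2,4,\dots$. Let $P_{\le\lambda}$ have symbol $\varphi(\xi/\lambda)$, where $\varphi\in C_c^\infty(-2,2)$ equals $1$ on $[-1,1]$. Set $P_{<\lambda}=P_{\le\lambda/2}$ for $\lambda>1$, $P_{<1}=0$, and $P_\lambda=P_{\le\lambda}-P_{<\lambda}$. Finally, $R_\tau=(\tau+\partial_x)^{-1}$ is the multiplier with symbol $(\tau+i\xi)^{-1}$.

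The properties of these spaces that we need are collected in the next lemma, proved in Appendix~\ref{a:XY}.

\begin{lemma}\label{l:XY}
Let $f\in L^2$ and $\phi\in Y$. The following hold with absolute constants.
\begin{enumerate}
\item[(a)] $\|\phi\|_{L^\infty}\le\|\phi\|_Y$, \ $|\int f\phi|\le\|f\|_X\|\phi\|_Y$, \ and \ $\|f\phi\|_X\le2\|f\|_X\|\phi\|_Y$.
\item[(b)] $\|P_{\le\lambda}f\|_X\lesssim\|f\|_X$ \ and \ $\|P_\lambda f\|_X\lesssim\lambda^{-1/2}\|P_\lambda f\|_{L^2}$.
\item[(c)] $\|R_\tau f\|_Y\lesssim\|f\|_X$ if $\tau$ is real and $|\tau|\ge1$. The same holds for complex $\tau$ with $|\tau|\ge2\Lambda\geq 2$, if $f$ has spectrum in $[-\Lambda,\Lambda]$.
\item[(d)] $\|u\|_X\lesssim\|u\|_{l^2DU^2}$ for all $u\in l^2DU^2$.
\end{enumerate}
\end{lemma}

By (b), $H^\sigma\subset X$ for $\sigma>-\frac12$. By (d), it is enough to prove Theorem~\ref{t:main} with $X$ in place of $l^2DU^2$, on the open set
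\[
\B^\sigma=\{u\in H^\sigma:\ \|u\|_X<\delta_0\}.
\]
Here $\delta_0$ is a sufficiently small absolute constant.

For $f_i\in L^2$, the iteration of \eqref{riccati} leads to the multilinear expressions $r_1(f_1)=R_\tau f_1$ and
\begin{align*}
r_j(f_1,\dots,f_{2j-1})&=-\sum_{k=1}^{j-1}R_\tau\big[r_k(f_1,\dots,f_{2k-1})\,f_{2k}\,r_{j-k}(f_{2k+1},\dots,f_{2j-1})\big],\\
A_j(\tau;f_1,\dots,f_{2j})&=\int r_j(f_1,\dots,f_{2j-1})\,f_{2j}\,dx .
\end{align*}
When no arguments are shown, they are $v,u,v,u,\dots$.

\begin{lemma}\label{l:Aj}
There is an absolute constant $C$ such that for real $\tau$ with $|\tau|\ge1$,
\begin{equation}\label{Aj}
\|r_j(f_1,\dots,f_{2j-1})\|_Y\le C^j\prod_{i<2j}\|f_i\|_X,\qquad |A_j(\tau;f_1,\dots,f_{2j})|\le C^j\prod_{i\le2j}\|f_i\|_X .
\end{equation}
If all $f_i$ have spectrum in $[-\Lambda,\Lambda]$, $\Lambda\ge1$, then $A_j$ is holomorphic in $|\tau|>2j\Lambda$ and vanishes at infinity, and \eqref{Aj} also holds for complex $\tau$ with $|\tau|\ge4j\Lambda$.
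\end{lemma}

\begin{proof}
Unwinding the recursion writes $r_j$ as a sum of at most $4^j$ terms, one for each binary tree with $j$ leaves. Each term involves $2j-1$ applications of $R_\tau$, either to some $f_i$ or to some $f_i$ times two functions in $Y$. So \eqref{Aj} follows from Lemma~\ref{l:XY}(a),(c).

In the band-limited case, $R_\tau$ is only applied to functions with spectrum in $[-2j\Lambda,2j\Lambda]$. On these it is given by the series $\sum_k(-\partial_x)^k\tau^{-k-1}$, which converges in operator norm for $|\tau|>2j\Lambda$. The second part of Lemma~\ref{l:XY}(c) gives the bound.
\end{proof}

By \eqref{Aj}, $A_j$ extends continuously to $H^\sigma$, and $A=\sum_jA_j$ converges uniformly on $\B^\sigma$ for real $|\tau|\ge1$.

Decay in $\tau$ comes from scaling. For $\kappa\ge1$ put $u^\kappa(x)=\kappa^{-1}u(x/\kappa)$. Then $A_j(\tau;u)=A_j(\tau/\kappa;u^\kappa)$, and likewise for $a$. Moreover
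\begin{equation}\label{scale}
\|u^\kappa\|_X\le\|u\|_X,\qquad \|u^\kappa\|_X\lesssim\|u^\kappa\|_{H^\sigma}\le\kappa^{-\sigma-\frac12}\|u\|_{H^\sigma}\quad(-\tfrac12<\sigma\le0).
\end{equation}
Taking $\kappa=\tau$ in \eqref{Aj} gives
\begin{equation}\label{decay}
|A_j(\pm\tau)|\lesssim_\sigma C^j\tau^{-2\sigma-1}\|u\|_{H^\sigma}^2\|u\|_X^{2j-2}\qquad(\tau\ge1,\ -\tfrac12<\sigma\le0).
\end{equation}

\begin{lemma}\label{l:loga}
Let $u$ be a Schwartz function with $\|u\|_X<\delta_0$, and let $\tau\ge1$. Then $a(\tau)=e^{A(\tau)}$ and $A(-\tau)=-\overline{A(\tau)}$. In particular,
\begin{equation}\label{GA}
G(\tau)=\frac\eps2\big(A(\tau)-A(-\tau)\big).
\end{equation}
\end{lemma}

\begin{proof}
The series $r=\sum_jr_j$ converges absolutely in $L^2\cap L^\infty$, with $\|r\|_{L^\infty}<1$, and $r=R_\tau(v-ur^2)$. So $r\in H^1$ solves \eqref{riccati}. Then $m_1=\exp\int_{-\infty}^xur$ and $m_2=rm_1$ solve \eqref{jost}, whence $a=e^A$.

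Let $\tilde r$ be the same series at $-\tau$, and put $\rho=\eps\bar{\tilde r}$. Then $\rho'-\tau\rho=u-v\rho^2$, and therefore
\[
(r\rho)'=(1-r\rho)(ur+v\rho).
\]
Hence $A(\tau)+\overline{A(-\tau)}=\int(ur+v\rho)\,dx=-\int\big(\log(1-r\rho)\big)'dx=0$.
\end{proof}

We use \eqref{GA} to extend $G(\tau)$ continuously to $\B^\sigma$.

\section{Closing the contour}\label{s:contour}

The principal branch of $(1-\tau^2)^s$ is holomorphic off the slits $\pm[1,\infty)$. Let $\real s>-\frac12$. Let $F$ be continuous on the slits and holomorphic near $\{|\tau|\ge R\}$, where $R\ge2$. Define
\begin{equation}\label{Is}
I_s[F]=\frac1{2\pi i}\int_{|\tau|=R}(1-\tau^2)^sF(\tau)\,d\tau+\frac{c_s}2\int_1^R(\tau^2-1)^s\big(F(\tau)-F(-\tau)\big)\,d\tau .
\end{equation}
For $\tau>1$ we have $(1-(\tau\pm i0)^2)^s=e^{\mp i\pi s}(\tau^2-1)^s$. So \eqref{Is} is the integral of $\frac1{2\pi i}(1-\tau^2)^sF$ over the positively oriented boundary of the slit disc of radius $R$. It is holomorphic in $s$. By Cauchy's theorem on two half-annuli, it does not change when $R$ is increased.

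If $F$ vanishes at infinity, letting $R\to\infty$ gives
\begin{equation}\label{Ineg}
I_s[F]=\frac{c_s}2\int_1^\infty(\tau^2-1)^s\big(F(\tau)-F(-\tau)\big)\,d\tau\qquad(-\tfrac12<s<0).
\end{equation}
Cauchy's formula gives
\begin{equation}\label{Ipole}
I_s\big[(\tau-iw)^{-1}\big]=(1+w^2)^s\qquad(w\notin\pm i[1,\infty)).
\end{equation}

For band-limited $f_i$ we now set
\[
E_{s,j}(f_1,\dots,f_{2j})=\eps\,I_s\big[A_j(\cdot\,;f_1,\dots,f_{2j})\big].
\]
This is multilinear, since $R$ may be taken as large as we like. The main estimate of the paper is the following.

\begin{proposition}\label{p:main}
There is an absolute constant $C_1$ with the following property. Let $\sigma>-\frac12$, and let $K$ be a compact subset of $\{-\frac12<\real s\le\sigma\}$. Then for all $s\in K$ and $j\ge1$,
\begin{equation}\label{main}
|E_{s,j}(f_1,\dots,f_{2j})|\lesssim_{\sigma,K}C_1^j\,\max_{p\ne q}\ \|f_p\|_{H^\sigma}\|f_q\|_{H^\sigma}\prod_{i\ne p,q}\|f_i\|_X .
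\end{equation}
\end{proposition}

\begin{proof}
Suppose first that all $f_i$ have spectrum in $[-2\lambda,2\lambda]$, and take $R=8j\lambda$. Then \eqref{Aj} holds on the whole contour. The weights in \eqref{Is} have total mass $O(R^{2\sigma+1})$, uniformly for $s\in K$. Thus
\begin{equation}\label{onescale}
|E_{s,j}(f_1,\dots,f_{2j})|\lesssim(j\lambda)^{2\sigma+1}C^j\prod_i\|f_i\|_X .
\end{equation}

In general, expand each $f_i$ as the finite sum $\sum_{\lambda_i}P_{\lambda_i}f_i$. Let $\lambda$ be the largest $\lambda_i$ and $p$ the first index at which it occurs. Let $\nu$ be the largest of the others and $q\ne p$ the first index at which it occurs. Fix $p,q,\lambda,\nu$ and sum over the remaining frequencies. The remaining arguments become $P_{<\nu}f_i$ for $i<q$, and $P_{\le\nu}f_i$ for $i>q$.

The resulting term vanishes unless the spectra of its arguments can add up to zero. This forces $\nu\le\lambda\le8j\nu$. By \eqref{onescale} and Lemma~\ref{l:XY}(b), the term is bounded by a constant times
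\[
(j\lambda)^{2\sigma+1}(\lambda\nu)^{-\frac12}\,C_0^j\,\|P_\lambda f_p\|_{L^2}\|P_\nu f_q\|_{L^2}\prod_{i\ne p,q}\|f_i\|_X ,
\]
with $C_0$ absolute. Since $\sigma+\frac12>0$,
\[
\lambda^{2\sigma+1}(\lambda\nu)^{-\frac12}=(\lambda/\nu)^{\sigma+\frac12}\lambda^\sigma\nu^\sigma\le(8j)^{\sigma+\frac12}\lambda^\sigma\nu^\sigma .
\]
There are at most $4j^2$ pairs $(p,q)$ and at most $8j$ values of $\lambda/\nu$. For each of them we sum over $\nu$ by Cauchy--Schwarz. All the powers of $j$ together are $O_\sigma(2^j)$, so \eqref{main} holds with $C_1=2C_0$.
\end{proof}

\section{Proof of the main theorems}\label{s:proof}

\subsection{Proof of Theorem~\ref{t:main}}\label{s:small}

\subsubsection{Definition and regularity}
By \eqref{main} and density, $E_{s,j}$ extends to a bounded multilinear form on $H^\sigma$. The bound is locally uniform in $s$. Hence the extension is jointly continuous for $-\frac12<\real s\le\sigma$, and holomorphic in $s$ for $\real s<\sigma$. We define
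\[
E_s(u)=\sum_{j\ge1}E_{s,j}(v,u,\dots,v,u),\qquad u\in\B^\sigma .
\]
We may assume $C_1\delta_0^2\le\frac12$, a condition which does not involve $s$ or $\sigma$. The series then converges locally uniformly in $(u,v,s)$, even if $u,v\in\B^\sigma$ are independent. This proves (3).

\subsubsection{The quadratic term}
By Plancherel, $A_1(\tau)=\eps\int(\tau-i\xi)^{-1}|\hat u(\xi)|^2d\xi$. So \eqref{Ipole} gives $E_{s,1}=\|u\|_{H^s}^2$. Summing \eqref{main} over $j\ge2$, with $\sigma=s$, proves (2).

\subsubsection{Conservation}\label{s:cons}
Let $-\frac12<s<\min(\sigma,0)$. For band-limited $u$, \eqref{Ineg} applies to each $A_j$. By \eqref{decay} and dominated convergence, we may pass to $u\in\B^\sigma$ and sum over $j$. In view of \eqref{GA}, the result is \eqref{Eneg}.

For these $s$, therefore, $E_s(u)$ is real and is determined by $G$ on $[1,\infty)$. By the identity theorem and continuity, the same is true for all $s\in(-\frac12,\sigma]$. Now $G$ is conserved by Schwartz solutions and is continuous on the open set $\B^\sigma$. So it is conserved by their limits in $H^\sigma$, and (1) follows.

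\subsubsection{Integer $s$}
Let $u$ be band-limited. The Laurent coefficients of the $r_j$ at infinity obey the recursion in \eqref{Hk}, sorted by degree. Thus $\eps A_j=\sum_k(-i)^kH_{k,j}\tau^{-k-1}$, where $H_{k,j}$ is the part of $H_k$ of degree $2j$. Since $c_n=0$, $E_{n,j}$ is the coefficient of $\tau^{-1}$ in $\eps(1-\tau^2)^nA_j$, namely $\sum_l\binom nlH_{2l,j}$. Summation over $j$ and density prove (4). \qed

\subsection{Proof of Theorem~\ref{t:large}}
Fix $\sigma>-\frac12$ and $u\in H^\sigma$. We write $\jb{w}=(1+|w|^2)^{1/2}$.

\subsubsection{The function $a$ for large data}
As in \cite{KVZ}, we use a determinant. Let $D_\pm=(\frac\tau2\pm\partial_x)^{-1/2}$. The squared Hilbert--Schmidt norm of $D_-uD_+$ is
\[
\frac1{2\pi}\iint\frac{|\hat u(\xi-\xi')|^2\,d\xi\,d\xi'}{|\frac\tau2-i\xi|\,|\frac\tau2+i\xi'|}\lesssim\int\frac{\log(2+|\xi|)}{\jb\xi}|\hat u(\xi)|^2d\xi\lesssim\|u\|_{H^\sigma}^2,
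\]
locally uniformly in $\real\tau>0$, and similarly for $D_+vD_-$. Hence $\det(1+D_-uD_+^2vD_-)$ is a holomorphic function of $(\tau,u,v)$ for $\real\tau>0$ and $u,v\in H^\sigma$.

For $u\in C_c^\infty$ this determinant equals $a(\tau)$, by the argument of Jost and Pais \cite{JP}. Indeed, it is the determinant of $1+D_-^2uD_+^2v$ on a bounded interval containing the support of $u$. Since
\[
D_-^2f(x)=e^{\tau x/2}\int_\R e^{-\tau y/2}f(y)\,dy-\int_{-\infty}^xe^{\tau(x-y)/2}f(y)\,dy,
\]
this operator is $1-V+e^{\tau x/2}\ell(\cdot)$, where $V$ is a trace class Volterra operator and $\ell(\psi)=\int e^{-\tau y/2}uD_+^2(v\psi)\,dy$. We have $\det(1-V)=1$, and $(1-V)^{-1}e^{\tau x/2}=e^{\tau x/2}m_1$ by \eqref{jost}. So the determinant is $1+\int um_2=a$.

The determinant is thus the continuous extension of $a$ to $H^\sigma$, and it is conserved by both flows. By \eqref{scale} and Lemma~\ref{l:loga}, $a(\tau)\to1$ as $\tau\to+\infty$. For Schwartz $u$, \eqref{jost} gives
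\[
(|m_1|^2-\eps|m_2|^2)'=2\eps\real\tau\,|m_2|^2 .
\]
Integration shows that $|a|^{-\eps}\le1$, and this persists for $u\in H^\sigma$.

\subsubsection{The energies for large data}
By \eqref{scale} there is $\kappa\ge1$ with $u^\kappa\in\B^\sigma$, and the same $\kappa$ works near $u$. In \eqref{Is}, replace $1-\tau^2$ by $\kappa^{-2}-\tau^2$ and $\tau^2-1$ by $\tau^2-\kappa^{-2}$, keeping the limits of integration. Independence of $R$, formula \eqref{Ineg} with the new weight, and the proof of Proposition~\ref{p:main} are unaffected. We obtain a functional $\tilde E_s$ on $\B^\sigma$ with the regularity found in Section~\ref{s:small}. Define
\begin{equation}\label{global}
E_s(u)=c_s\int_1^\kappa(\tau^2-1)^sG(\tau)\,d\tau+\kappa^{2s+1}\tilde E_s(u^\kappa).
\end{equation}

The function $(\tau^2-1)^s\in L^2(1,\kappa)$ is holomorphic in $\real s>-\frac12$. Also $G\in L^2(1,\kappa)$ depends continuously on $u$. To see this, use Rouch\'e's theorem to write $a$ near $[1,\kappa]$ as a monic polynomial times a zero-free function, both locally continuous in $u$. Then note that $\omega\mapsto\log|\tau-\omega|$ is continuous from $\C$ to $L^2(1,\kappa)$. If $a$ has no zero on $[1,\kappa]$, the dependence on $u$ is analytic. This proves (3).

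For $-\frac12<s<\min(\sigma,0)$, \eqref{global} reduces to \eqref{Eneg} by scaling. As in Section~\ref{s:cons}, it follows that \eqref{global} is independent of $\kappa$, extends the small data energy, and is conserved. This proves (1).

For an integer $s=n$ the first term in \eqref{global} vanishes, so $E_n$ is analytic on all of $H^n$. Theorem~\ref{t:main}(4) therefore remains true there.

\subsubsection{The trace formula for negative $s$}
We recall the canonical factorization \cite[Chapter~II]{Ga}. If $F\not\equiv0$ is holomorphic in the upper half-plane, with $|F|\le1$ and zeros $\zeta_k$, then
\[
-\log|F(\zeta)|=c\im\zeta+\frac1\pi\int\frac{\im\zeta}{|\zeta-\xi|^2}\,d\mu(\xi)+\sum_k\log\Big|\frac{\zeta-\bar\zeta_k}{\zeta-\zeta_k}\Big| ,
\]
where $c\ge0$, and $\mu\ge0$ is the trace of $-\log|F|$ on $\R$. We take $F(\zeta)=a(-i\zeta)^{-\eps}$. Then $c=0$, because $a(+\infty)=1$. With the notation
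\[
\T[g]=\frac1\pi\int g\,d\mu+2\sum_k\im\int_0^{\zeta_k}g(w)\,dw,
\]
the factorization at $\zeta=i\tau$ reads
\begin{equation}\label{Grep}
G(\tau)=\T\Big[\frac\tau{\tau^2+w^2}\Big],\qquad\tau>0,
\end{equation}
and all its terms are nonnegative. By \eqref{Ineg} and \eqref{Ipole},
\begin{equation}\label{kernel}
c_s\int_1^\infty(\tau^2-1)^s\frac{\tau\,d\tau}{\tau^2+w^2}=(1+w^2)^s\qquad(-\tfrac12<s<0,\ w\notin\pm i[1,\infty)).
\end{equation}
Insert \eqref{Grep} in \eqref{Eneg} and integrate term by term. The contribution of a zero is continuous in its position, which takes care of zeros on $i[1,\infty)$. This proves \eqref{trace} for $-\frac12<s<\min(\sigma,0)$.

\subsubsection{The trace formula for all $s$}
Fix $s_0$ in that range, put $\gamma=1+2s_0>0$, and write $\zeta_k=\xi_k+i\eta_k$. Since $\real(1+w^2)^{s_0}\ge\cos(\pi s_0)\jb w^{2s_0}$, formula \eqref{trace} at $s_0$ gives
\[
\sum_k\eta_k\jb{\zeta_k}^{2s_0}<\infty .
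\]
Hence all but finitely many zeros satisfy $\eta_k\le\frac14\jb{\xi_k}$ and $\eta_k\lesssim\jb{\xi_k}^{1-\gamma}$. For these, \eqref{Xi} yields
\begin{equation}\label{Xiapprox}
\Xi_s(\zeta_k)=\eta_k\jb{\xi_k}^{2s}\big(1+O(\jb{\xi_k}^{-\gamma})\big),
\end{equation}
locally uniformly in $s\in\C$. Let
\[
M(s)=\frac1\pi\int\jb\xi^{2s}d\mu+2\sum_k\eta_k\jb{\xi_k}^{2s},\qquad D(s)=2\sum_k\big(\Xi_s(\zeta_k)-\eta_k\jb{\xi_k}^{2s}\big),
\]
and let $\sigma_*\ge s_0$ be the supremum of the real $s$ with $M(s)<\infty$. By \eqref{Xiapprox}, $D$ is holomorphic for $-\frac12<\real s<\sigma_*+\frac\gamma2$. By the identity theorem, $M(s)=E_s(u)-D(s)$ for $-\frac12<\real s<\min(\sigma,\sigma_*)$.

Now $M$ is the Laplace transform of a nonnegative measure in the variable $\log(1+\xi^2)\ge0$. Landau's theorem \cite[Chapter~II, Theorem~5b]{Wi} says that such a transform has no holomorphic extension to a neighborhood of a finite abscissa of convergence. Therefore $\sigma_*\ge\sigma$. Letting $s\uparrow\sigma$, monotone convergence gives $M(\sigma)=E_\sigma(u)-D(\sigma)<\infty$. This is \eqref{trace} at $s=\sigma$, with absolute convergence.

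In particular $E_s\ge0$ if $\eps=1$. It is also nonnegative if $s\le0$, since then $\Xi_s\ge0$.

\subsubsection{The formula \eqref{KTdef}}
For integer $\sigma$ this is Theorem~\ref{t:main}(4), so let $N<\sigma<N+1$. Comparing that identity with \eqref{trace} for $s=0,\dots,N$ gives $H_{2l}=\T[w^{2l}]$ for $l\le N$. By \eqref{Grep}, the bracket in \eqref{KTdef} is then $\T[g_\tau]$, where
\[
g_\tau(w)=\frac{(-w^2)^{N+1}}{\tau^{2N+1}(\tau^2+w^2)} .
\]
If $w=\xi+iy$ with $|y|\le\frac14\jb\xi$, then $|\tau^2+w^2|\gtrsim\tau^2+\xi^2$ for $\tau\ge1$. Splitting at $\tau=2\jb\xi$, we find
\[
\int_1^\infty(\tau^2-1)^\sigma|g_\tau(w)|\,d\tau\lesssim\jb\xi^{2\sigma}.
\]
Each of the finitely many other zeros contributes a function which is $O(\tau^{-2N-3})$ at infinity and has at most a logarithmic singularity. Since $M(\sigma)<\infty$, the integral in \eqref{KTdef} converges absolutely at $s=\sigma$.

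With $N$ fixed, \eqref{KTdef} is therefore holomorphic in $-\frac12<\real s<\sigma$ and continuous up to $s=\sigma$. For $-\frac12<s<\min(\sigma,0)$ it equals \eqref{Eneg}, because the Taylor coefficients of \eqref{kernel} give
\[
c_s\int_1^\infty(\tau^2-1)^s(-1)^l\tau^{-2l-1}d\tau=\binom sl .
\]
So it equals $E_\sigma(u)$ at $s=\sigma$. \qed

\subsection{Two examples}\label{s:soliton}
Let $\eps=-1$ and $u=\eta e^{-i\xi x}\sech(\eta x)$. For this soliton $a$ is a single Blaschke factor, with $\zeta_1=\zeta=\xi+i\eta$ and $\mu=0$; see \cite{ZS,FT}. Thus $E_s(u)=2\,\Xi_s(\zeta)$.

First take $\xi=2$ and $\eta$ small, so that $\|u\|_{L^2}^2=2\eta$ is as small as we wish. The modulus of $1+w^2$ increases strictly along the segment from $2$ to $\zeta$. An integration by parts gives
\[
E_n(u)=\im\Big[\frac{(1+\zeta^2)^{n+1}}{(n+1)\zeta}\big(1+o(1)\big)\Big]\qquad(n\to\infty).
\]
As $0<\arg(1+\zeta^2)<\frac\pi2$, this is negative for infinitely many $n$. So in the focusing case no family satisfying Theorem~\ref{t:main}(4) is nonnegative on a ball independent of $s$.

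Next take $\eta>1$ and $s\notin\mathbb Z$. Then
\[
\partial_\xi E_s(u)=2\im(1+\zeta^2)^s\longrightarrow\pm2\sin(\pi s)(\eta^2-1)^s\qquad(\xi\to\pm0).
\]
Hence $E_s$ is not differentiable at $\eta\sech(\eta x)$, although $a(1)\ne0$. The condition on the zeros in Theorem~\ref{t:large}(3) thus cannot be weakened to $a(1)\neq0$.

\appendix

\section{The spaces $X$ and $Y$}\label{a:XY}

We prove Lemma~\ref{l:XY}, starting from two inequalities:
\begin{equation}\label{two}
\|\phi(\cdot+h)-\phi\|_{L^2}^2\le|h|\,[\phi]^2,\qquad[\phi]^2\lesssim\|\phi\|_{L^2}\|\phi'\|_{L^2}.
\end{equation}
For the first, let $h>0$ and integrate $\sum_k|\phi(x+kh+h)-\phi(x+kh)|^2\le[\phi]^2$ over $x\in[0,h]$.

For the second we may take $\phi\in H^1$ real. On $J=[x_k,x_{k+1}]$ let $g$ be $\phi$ minus its mean over $J$. Since $g$ vanishes somewhere in $J$,
\[
|\phi(x_{k+1})-\phi(x_k)|^2\le2g(x_k)^2+2g(x_{k+1})^2\le4\int_J|gg'|\le4\|\phi\|_{L^2(J)}\|\phi'\|_{L^2(J)} .
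\]
Now sum over $k$ by Cauchy--Schwarz. In particular $H^1\subset Y$.

\medskip
\noindent\emph{Proof of (a).}
If $\phi\in Y$ then $\inf|\phi|=0$, so $\sup|\phi|\le[\phi]$. It follows that $\|\phi\psi\|_Y\le2\|\phi\|_Y\|\psi\|_Y$. The bound $|\int f\phi|\le\|f\|_X\|\phi\|_Y$ extends from $C_c^\infty$ to $H^1$ by density. It extends to $Y$ by mollifying $\phi$, which does not increase its norm. These two facts give the bound for $f\phi$.

\medskip
\noindent\emph{Proof of (b).}
The first bound holds because $P_{\le\lambda}$ is convolution with a kernel of fixed $L^1$ norm. The second is clear for $\lambda=1$. For $\lambda>1$, the spectrum of $P_\lambda f$ lies in $S=\{\lambda/2\le|\xi|\le2\lambda\}$, where $|e^{i\xi/\lambda}-1|\gtrsim1$. So \eqref{two} with $h=1/\lambda$ gives $\|\hat\phi\|_{L^2(S)}\lesssim\lambda^{-1/2}[\phi]$, and we conclude by Plancherel.

\medskip
\noindent\emph{Proof of (c).}
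For real $\tau$ we may assume $\tau\ge1$, by reflection. Let $r=R_\tau f\in H^1$. The transpose of $R_\tau$ is $R_\tau^tg=\int_0^\infty e^{-\tau h}g(\cdot+h)\,dh$. For $g\in L^2$,
\[
\Big|\int rg\Big|\le\|f\|_X\|R^t_\tau g\|_Y\lesssim\|f\|_X\|R_\tau^tg\|_{H^1}\lesssim\|f\|_X\|g\|_{L^2},
\]
which bounds $\|r\|_{L^2}$.

To bound $[r]$, let $g=\sum_k\alpha_k1_{[x_k,x_{k+1})}$ with $\sum_k|\alpha_k|^2\le1$. Then $[g]\le2$, since an increasing sequence enters and leaves each step at most once. As $r'=f-\tau r$,
\[
\sum_k\alpha_k\big(r(x_{k+1})-r(x_k)\big)=\int r'g=\int f\phi,\qquad\phi=\int_0^\infty\tau e^{-\tau h}\big(g-g(\cdot+h)\big)\,dh .
\]
Here $[\phi]\le4$, and $\|\phi\|_{L^2}\lesssim\tau^{-1/2}\le1$ by \eqref{two}. Thus $[r]\lesssim\|f\|_X$.

Finally, \eqref{two} gives $\|g\|_Y\lesssim\Lambda^{1/2}\|g\|_{L^2}$ whenever $g$ has spectrum in $[-\Lambda,\Lambda]$. If $f$ has such a spectrum, then $\|f\|_{L^2}^2\le\|f\|_X\|\bar f\|_Y$ implies $\|f\|_{L^2}\lesssim\Lambda^{1/2}\|f\|_X$. For $|\tau|\ge2\Lambda$ we obtain
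\[
\|R_\tau f\|_Y\lesssim\Lambda^{1/2}\|R_\tau f\|_{L^2}\le\Lambda^{-1/2}\|f\|_{L^2}\lesssim\|f\|_X .
\]

\medskip
\noindent\emph{Proof of (d).}
A $U^2$ atom is a step function $g$ as above, whose last step may extend to $+\infty$. The space $U^2$ consists of the $l^1$ combinations of atoms, with the infimum of the $l^1$ norms as its norm. The space $DU^2$ consists of their derivatives, with the induced norm. For an atom $g$ and $\phi\in C_c^\infty$,
\[
\Big|\int g\phi'\Big|=\Big|\sum_k\alpha_k\big(\phi(x_{k+1})-\phi(x_k)\big)\Big|\le[\phi].
\]
Hence $|\int u\phi|\le\|u\|_{DU^2}[\phi]$, and so $\|u\|_X\le\|u\|_{L^2+DU^2}$.

The space $l^2DU^2$ is also normed in \cite{KT} by $(\sum_k\|\chi_ku\|_{DU^2}^2)^{1/2}$, where $\chi_k$ is a smooth partition of unity at unit scale. This norm can be treated directly too. Take uniformly smooth cutoffs $\tilde\chi_k$, equal to $1$ on the support of $\chi_k$ and supported in intervals $J_k$ of fixed length and bounded overlap. Then
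\[
\Big|\int u\phi\Big|\le\sum_k\|\chi_ku\|_{DU^2}[\tilde\chi_k\phi],\qquad[\tilde\chi_k\phi]\lesssim[\phi]_{J_k}+\|\phi\|_{L^2(J_k)},
\]
where $[\phi]_J$ denotes the variation over $J$. Since $\sum_k[\phi]_{J_k}^2\lesssim[\phi]^2$, Cauchy--Schwarz completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{AKNS} M.~J. Ablowitz, D.~J. Kaup, A.~C. Newell and H.~Segur, \emph{The inverse scattering transform---Fourier analysis for nonlinear problems}, Stud. Appl. Math. 53 (1974), 249--315.

\bibitem{BLP} H.~Bahouri, T.~M. Leslie and G.~Perelman, \emph{$H^s$ bounds for the derivative nonlinear Schr\"odinger equation}, arXiv:2107.12297.

\bibitem{BF} V.~S. Buslaev and L.~D. Faddeev, \emph{Formulas for traces for a singular Sturm--Liouville differential operator}, Soviet Math. Dokl. 1 (1960), 451--454.

\bibitem{FT} L.~D. Faddeev and L.~A. Takhtajan, \emph{Hamiltonian methods in the theory of solitons}, Springer, 1987.

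\bibitem{Ga} J.~B. Garnett, \emph{Bounded analytic functions}, Academic Press, 1981.

\bibitem{HHK} M.~Hadac, S.~Herr and H.~Koch, \emph{Well-posedness and scattering for the KP-II equation in a critical space}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009), 917--941.

\bibitem{HKV} B.~Harrop-Griffiths, R.~Killip and M.~Vi\c san, \emph{Sharp well-posedness for the cubic NLS and mKdV in $H^s(\R)$}, Forum Math. Pi 12 (2024), e6; arXiv:2003.05011.

\bibitem{JP} R.~Jost and A.~Pais, \emph{On the scattering of a particle by a static potential}, Phys. Rev. 82 (1951), 840--851.

\bibitem{KVZ} R.~Killip, M.~Vi\c san and X.~Zhang, \emph{Low regularity conservation laws for integrable PDE}, Geom. Funct. Anal. 28 (2018), 1062--1090.

\bibitem{Kl} F.~Klaus, \emph{Global well-posedness of defocusing cubic NLS in $M^{\infty,1}(\R)$}, arXiv:2609.29147.

\bibitem{KL} H.~Koch and X.~Liao, \emph{Conserved energies for the one dimensional Gross--Pitaevskii equation}, Adv. Math. 377 (2021), 107467.

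\bibitem{KT} H.~Koch and D.~Tataru, \emph{Conserved energies for the cubic nonlinear Schr\"odinger equation in one dimension}, Duke Math. J. 167 (2018), 3207--3313. Statements and numbering refer to arXiv:1607.02534.

\bibitem{Wi} D.~V. Widder, \emph{The Laplace transform}, Princeton University Press, 1941.

\bibitem{ZS} V.~E. Zakharov and A.~B. Shabat, \emph{Exact theory of two-dimensional self-focusing and one-dimensional self-modulation of waves in nonlinear media}, Soviet Phys. JETP 34 (1972), 62--69.

\end{thebibliography}

\end{document}
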